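\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hypo}{Hypothesis H}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{Res}

\numberwithin{equation}{section}

\begin{document}

\title[Inverse Scattering for Steplike Quasi-Periodic Background]
{A Short Approach to Inverse Scattering for Jacobi Operators
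with Steplike Quasi-Periodic Background}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the characterization of the scattering data for Jacobi
operators which approach two isospectral finite-gap operators. The left and right
reconstructions are identified by evaluating one scalar product in two ways.
We also show that the conditions originally stated by Egorova, Michor, and Teschl
for a finite first moment are neither necessary nor sufficient. Our theorem corrects
them and covers the whole first moment class as well as all higher moments.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we characterize the scattering data of Jacobi operators
\[
Hf(n)=a(n)f(n+1)+a(n-1)f(n-1)+b(n)f(n),\qquad a(n)>0,\quad b(n)\in\R,
\]
which have a finite $r$-th moment, $r\ge1$, with respect to two isospectral
quasi-periodic finite-gap operators $H_q^\pm$, that is,
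\be\label{moment}
\sum_{n=0}^{\pm\infty}|n|^r\Big(|a(n)-a_q^\pm(n)|+|b(n)-b_q^\pm(n)|\Big)<\infty .
\ee

For a constant background this problem was solved by Guseinov \cite{gu}, and
for Schr\"odinger operators by Marchenko \cite{mar}. Egorova, Michor, and Teschl
stated a characterization for $r=1$, first for a single finite-gap background
\cite{emtqps}, then for the present situation \cite[Theorem~5.2]{emtstep}, and then
without isospectrality \cite{emtgen}. In \cite{emtcor} they reported an error, noticed by
Khanmamedov, which affects all three papers, and they proved the characterization
for $r=2,3,\dots$. For $r=1$ their revised necessary conditions only return an operator
with a summable perturbation.

In fact, \cite[Theorem~5.2]{emtstep} cannot be proven as printed, since it is false in
both directions (Section~\ref{secEX}). We prove it for the entire first moment
class after two corrections. First, $1-|R_\pm|^2$ may vanish at most linearly at the
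band edges, a requirement which is also contained in \cite{emtgen}, \cite{emtcor}.
Second, the conditions on differences of the Marchenko kernels $F^\pm$ must be imposed
on kernels $\hat F^\pm$ which agree with $F^\pm$ up to quadratic terms. The second correction
is not needed for $r\ge2$, so the isospectral case of \cite{emtcor} is included.

The main difficulty is to show that the left and right data produce the same operator.
In \cite{emtstep} this takes one Liouville argument for $a$, another one for $b$,
and four cases at the band edges. Here the two Marchenko equations produce unit vectors
$e_n^+$, $e_n^-$ in one real inner product space. The residue theorem gives
\[
\spr{e_n^+}{e_n^-}=t,\qquad \spr{e_n^-}{e_n^+}=1/t
\]
for some $t>0$. Hence $e_n^+=e_n^-$, which identifies both coefficients and the
scattering data at once. We need no Fredholm theory, no computations with theta functions,
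and only leading terms at $z=\infty$. Apart from textbook material, we use only
the standard properties of the backgrounds listed in Section~\ref{secQP}.

Several ingredients are borrowed. The inner product space, the interpretation of the
Marchenko equation as an orthogonalization, and the reduction to leading coefficients
are due to Volberg and Yuditskii \cite{voyu} (see \cite{kpvy} for a related duality with
eigenvalues). The auxiliary functions $h_\pm$ and the condition at the band edges go back to
\cite{mar}. Lemma~\ref{lemcone} and equation \eqref{volt} are taken from \cite{emtqps},
which builds on \cite{bdme}, and estimate \eqref{quad} from \cite{emtcor}.
We prove all of these again.

Section~\ref{secQP} collects the facts on the backgrounds. In Section~\ref{secSD} we
construct the transformation operators and the scattering data. Section~\ref{secGLM}
treats the Gel'fand-Levitan-Marchenko equation and ends with the list of necessary
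conditions, which are shown to be sufficient in Section~\ref{secINV}.
The counterexamples in Section~\ref{secEX} are not needed for the proof.

\section{Quasi-periodic finite-gap operators}
\label{secQP}

Fix $E_0<E_1<\dots<E_{2g+1}$ and set
\[
\Sigma=\bigcup_{j=0}^g[E_{2j},E_{2j+1}],\qquad \Omega=\C\setminus\Sigma,\qquad
Y(z)=-\prod_{j=0}^{2g+1}\sqrt{z-E_j}.
\]
A function on $\Omega$ is called real if $f(\ol z)=\ol{f(z)}$. Its values on $\Sigma$ are the
limits from above. We write $f\sim h$ if $f/h\to1$ at infinity, and $\res_\infty f$ for minus the
coefficient of $1/z$ there. The Wronskian is $W(f,h)=a(n)(f(n)h(n+1)-f(n+1)h(n))$,
with the coefficient $a$ of the operator in question.
The facts quoted in this section can be found in \cite[Chapters~8 and 9]{tjac} and
\cite[Section~3]{emtqps}.

Let $H_q$ be a finite-gap operator with spectrum $\Sigma$ and Dirichlet eigenvalues
$\mu_j\in[E_{2j-1},E_{2j}]$. Its coefficient $a_q$ is bounded away from zero.
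Put $P=\prod_{j=1}^g(z-\mu_j)$ and let $\psi_{q,\pm}(z,n)$ be the
branches of the Baker-Akhiezer function, with $\psi_{q,\pm}(z,0)=1$.
The product $P\psi_{q,-}(n)\psi_{q,+}(m)$ has no finite poles on the Riemann surface of $Y$, so the
Green function has the form
\be\label{greenq}
(H_q-z)^{-1}(n,m)=\frac{P}{Y}\,\psi_{q,-}(n)\psi_{q,+}(m)
=\frac{A_{nm}}{Y}+\frac{Q_{nm}}{2},\qquad n\le m,
\ee
with polynomials $A_{nm}=A_{mn}$ and $Q_{nm}$. The numbers $A_{nm}(E_j)$ are uniformly bounded.
As a function of $n$, $Q_{nm}$ is the solution of $H_qf=zf$ with $Q_{mm}=0$ and
$a_q(m-1)Q_{m-1,m}=1$. It has degree $m-n-1$ in $z$.

\begin{lemma}\label{lemcone}
The matrix entries $Q_{nm}(H_q)(k,l)$, $n<m$, are uniformly bounded and vanish for
$|k-l|\ge m-n$.
\end{lemma}

\begin{proof}
The second claim follows from the degree. Let $|k-l|<m-n$. Since \eqref{greenq} is
$O(z^{n-m-1})$, we have $Q_{nm}=-2A_{nm}/Y+O(z^{n-m-1})$ and $A_{kl}/Y=O(z^{|k-l|-1})$. Thus
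\[
Q_{nm}(H_q)(k,l)=\res_\infty\frac{Q_{nm}A_{kl}}{Y}
=-2\res_\infty\frac{A_{nm}A_{kl}}{Y^2}
=2\sum_{j=0}^{2g+1}\frac{A_{nm}(E_j)A_{kl}(E_j)}{(Y^2)'(E_j)}.\qedhere
\]
\end{proof}

Now take two such operators $H_q^\pm$, with polynomials $P_\pm$. Let $\psi_q^\pm$ be the branch for
$H_q^\pm$ which decays at $\pm\infty$, and let $d_\pm=\prod(z-\mu)$, where $\mu$ runs over the
poles of $\psi_q^\pm(z,1)$ in $\Omega$. We put
\[
\phi_q^\pm=d_\pm\psi_q^\pm,\qquad p_\pm=P_\pm/d_\pm^2,\qquad \om_\pm=p_\pm/Y .
\]
At a band edge $E$ we set $\eps_\pm=-1$ if $P_\pm(E)=0$, and $\eps_\pm=1$ otherwise. Then:
\begin{itemize}
\item[(B1)] $\phi_q^\pm(z,\cdot)$ is a nonzero solution of $H_q^\pm f=zf$, real and holomorphic in
$z\in\Omega$. Locally, $\sqrt{p_\pm}\,\phi_q^\pm$ extends continuously to either side of
$\Sigma$, band edges included, and is a nonzero solution there as well.
\item[(B2)] $|\phi_q^\pm(z,n)|\le C(z)|w(z)|^{\pm n}$, where $-\ln|w|$ is the Green function of
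$\Omega$ with pole at $\infty$. Here $C(z)$ is locally bounded in $\Omega$,
$O(|p_\pm|^{-1/2})$ on and near $\Sigma$, and $O(|d_\pm|)$ near $\infty$. Moreover,
$\phi_q^\pm(z,n)\sim c_n^\pm d_\pm z^{\mp n}$ with $c_n^\pm>0$.
\item[(B3)] In the interior of $\Sigma$ we have $\om_\pm=\I|\om_\pm|$ and
$W(\ol{\phi_q^\pm},\phi_q^\pm)=\pm1/\om_\pm$. Also
\[
\frac1\pi\int_\Sigma\re\big(\phi_q^\pm(n)\ol{\phi_q^\pm(m)}\big)\,|\om_\pm|\,d\lam=\delta(n,m).
\]
\item[(B4)] $|p_\pm|^{1/2}\big(\ol{\phi_q^\pm(n)}-\eps_\pm\phi_q^\pm(n)\big)\to0$ as $\lam\in\Sigma$
tends to a band edge.
\end{itemize}

We also need the residue theorem for functions which may be discontinuous at $\Sigma$.
Each boundary point of $\Omega$, on either side of $\Sigma$, has neighborhoods in $\Omega$ which are
half discs in the local coordinate ($z$, or $\sqrt{z-E}$ at a band edge).
Let $\cN$ consist of the real meromorphic functions on $\Omega\cup\{\infty\}$ which
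are of Smirnov class in some such half disc at every boundary point.

Recall \cite[Chapters~2 and 3]{du} that the Smirnov class is an algebra, that its elements are
determined by their boundary values on any arc, and that it contains all holomorphic
functions which are bounded or omit a half line. Hence $\cN$ contains $1/Y$ and
$\phi_q^\pm(\cdot,n)$. It also contains the Cauchy transform of every real measure carried by $\Sigma$ and finitely
many real points, since for a positive measure this transform locally omits a half line. Finally, $\ln|\Phi|$ is
majorized by its Poisson integral, so that
\be\label{maxp}
\limsup_{\Omega\ni z\to x}|\Phi(z)|\le
\operatorname*{ess\,lim\,sup}_{\Sigma\ni\lam\to x}|\Phi(\lam)|,\qquad \Phi\in\cN,\quad x\in\Sigma.
\ee
Statements about boundary values are understood up to null sets.

\begin{lemma}\label{lemres}
Let $\Phi\in\cN$ and suppose that, on $\Sigma$, the function $Y^2\Phi$ is bounded and tends to zero at the
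band edges. Then, with the integral taken as an improper one at the edges,
\[
\frac1\pi\int_\Sigma\im\Phi\,d\lam-\sum_{\rho\in\Omega}\res_\rho\Phi=\res_\infty\Phi .
\]
\end{lemma}

\begin{proof}
By \eqref{maxp}, $Y^2\Phi$ is bounded near $\Sigma$ and tends to zero at the edges from within
$\Omega$. Apply the residue theorem outside a contour around $\Sigma$ and shrink the contour.
Dominated convergence applies away from the edges, and small circles around the edges
contribute $o(1)$.
\end{proof}

\section{Scattering data}
\label{secSD}

An \emph{envelope} is a nonincreasing summable sequence $s(j)\ge0$, $j\ge0$. A matrix $Z$ is
\emph{dominated by $s$ at $\pm\infty$} if $|Z(n,m)|\le Cs(|n+m|)$ whenever $\pm n$ and $\pm m$ are
both large. We call a bounded Jacobi operator $H$ \emph{admissible} if there are real matrices
$K_\pm$ with rows in $\ell^1$ such that
\be\label{adm}
HK_\pm=K_\pm H_q^\pm,\qquad K_\pm(n,n)>0,\qquad K_\pm(n,m)=0\ \text{ for }\pm m<\pm n,
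\ee
and $K_\pm-1$ is dominated by an envelope at $\pm\infty$.

Whenever an argument involves only one side, we give it for $+$ and drop the sign. The other case
follows by the reflection $n\mapsto-n$. Set $\kappa(n,m)=K(n,m)/K(n,n)$. The entries $(n+1,n)$ and $(n,n)$ of
$HK=KH_q$ read
\be\label{ab}
\begin{split}
a(n)&=a_q(n)\frac{K(n+1,n+1)}{K(n,n)},\\
b(n)&=b_q(n)+a_q(n)\kappa(n,n+1)-a_q(n-1)\kappa(n-1,n).
\end{split}
\ee

\begin{lemma}\label{lemK}
If \eqref{moment} holds, then $H$ is admissible with an envelope satisfying
$\sum_j j^{r-1}s(j)<\infty$.
\end{lemma}

\begin{proof}
Put $\ti a=a^2/a_q-a_q$, $\ti b=b-b_q$, $v=|\ti a|+|\ti b|$, and $s(j)=\sum_{2m\ge j}v(m)$.
Then $\sum j^{r-1}s(j)<\infty$. Set $K(n,n)=\prod_{j\ge n}a_q(j)/a(j)=1+O(s(2n))$.
In terms of the rows $\kappa_n=\kappa(n,\cdot)$, the equation $HK=KH_q$ becomes
\[
a_q(n-1)\kappa_{n-1}+b_q(n)\kappa_n+a_q(n)\kappa_{n+1}-H_q\kappa_n
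=-\ti b(n)\kappa_n-\ti a(n)\kappa_{n+1}.
\]
The unit vectors $\delta_n$ solve the homogeneous equation. By variation of constants it suffices to solve
\be\label{volt}
\kappa_n=\delta_n-\sum_{m>n}Q_{nm}(H_q)\big(\ti b(m)\kappa_m+\ti a(m)\kappa_{m+1}\big),\qquad n\ge n_0 .
\ee
Write $\kappa=1+k$ with $k$ strictly upper triangular, and let $\|k\|$ be the least constant with
$|k(n,l)|\le\|k\|s(n+l)$. By Lemma~\ref{lemcone}, the $l$-th entry of the $m$-th summand involves only
the fewer than $2(m-n)$ columns $l'$ with $|l-l'|<m-n$, and these satisfy $m+l'>n+l$.
In particular, the sum vanishes for $l\le n$. For $l>n$ the part $1$ of $\kappa$ contributes only if
$2m\ge n+l$, hence at most $Cs(n+l)$. The part $k$ contributes at most
\be\label{contr}
C\|k\|\,s(n+l)\sum_{m>n}(m-n)v(m).
\ee
So \eqref{volt} is a contraction for large $n_0$. The remaining rows of $K$ are obtained
recursively from $HK=KH_q$, and this recursion preserves \eqref{adm}.
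\end{proof}

For the rest of this section let $H$ be admissible, and put
\be\label{jost}
\phi_\pm(z,n)=\sum_m K_\pm(n,m)\phi_q^\pm(z,m).
\ee
Since $K_\pm$ is triangular with summable rows, dominated convergence shows that $\phi_\pm(\cdot,n)$
inherits the regularity in (B1), the bounds in (B2), and (B4). Moreover,
\be\label{jostinf}
\phi_\pm(\cdot,n)\in\cN,\qquad \phi_\pm(z,n)\sim K_\pm(n,n)\phi_q^\pm(z,n).
\ee
By \eqref{adm}, $H\phi_\pm=z\phi_\pm$. These solutions are nonzero in the sense of (B1), because
$K$ is invertible on $\ell^\infty[n_0,\infty)$ for large $n_0$. For $z\in\Omega$ they decay exponentially at
$\pm\infty$. In the interior of $\Sigma$ we have $\phi_\pm-\phi_q^\pm\to0$ as $n\to\pm\infty$, and hence
$W(\ol{\phi_\pm},\phi_\pm)=\pm1/\om_\pm$. This asymptotic behavior determines $\phi_\pm$, so
$\phi_\pm/d_\pm$ are the usual Jost solutions.

Abbreviate $W=W(\phi_-,\phi_+)$ and, on $\Sigma$, $V=W(\ol{\phi_+},\phi_-)$. Taking Wronskians shows
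\[
\phi_-=\om_+(W\ol{\phi_+}+V\phi_+),\qquad \phi_+=\om_-(W\ol{\phi_-}+\ol V\phi_-),\qquad
|W|^2-|V|^2=|\om_+\om_-|^{-1}.
\]
With the reflection coefficients $R_+=V/W$ and $R_-=\ol V/W$ we obtain the scattering relations
\be\label{scat}
\phi_\mp=\om_\pm W\big(\ol{\phi_\pm}+R_\pm\phi_\pm\big).
\ee
The transmission coefficients are $T_\pm=d_\mp/(d_\pm\om_\pm W)$. If $\rho_j$ are the eigenvalues of $H$ outside
$\Sigma$ and $\gam_{\pm,j}^{-1}=\sum_n\phi_\pm(\rho_j,n)^2$, then the scattering data are
\[
S_\pm=\{R_\pm(\lam),\ \lam\in\Sigma;\ (\rho_j,\gam_{\pm,j}),\ 1\le j\le N\}.
\]
These definitions agree with those in \cite{emtstep}.

\begin{lemma}\label{lemS}
For admissible $H$ the number $N$ is finite and the following holds.
\begin{itemize}
\item[(i)] $W$ is holomorphic in $\Omega$, both $W$ and $1/W$ belong to $\cN$, and
$W\sim-c\,z\,d_+d_-$ with $c>0$. The zeros of $W$ in $\Omega$ are the $\rho_j$, and
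$\gam_{+,j}\gam_{-,j}W'(\rho_j)^2=1$.
\item[(ii)] $R_\pm$ are continuous in the interior of $\Sigma$, and
\[
R_-W=\ol{R_+W},\qquad 1-|R_\pm|^2=|\om_+\om_-W^2|^{-1}.
\]
\item[(iii)] The function $\hat W=|p_+p_-|^{1/2}|W|=|Y|\,(1-|R_\pm|^2)^{-1/2}$ is bounded on $\Sigma$, and
$(R_\pm+\eps_\pm)\hat W\to0$ at every band edge.
\end{itemize}
\end{lemma}

\begin{proof}
Item (ii) was just shown. Item (iii) follows from (B2), (B4), and
$(R_++\eps_+)W=W(\ol{\phi_+}-\eps_+\phi_+,\phi_-)$. For (i) we use the Green function
\[
G(z,n,m)=(H-z)^{-1}(n,m)=\frac{\phi_-(z,n)\phi_+(z,m)}{W(z)},\qquad n\le m.
\]
From $G(z,0,0)\sim-1/z$ we get the asymptotics of $W$, with $c=K_+(0,0)K_-(0,0)$.
The zeros of $W$ in $\Omega$ are the eigenvalues. The residue of $G(z,n,n)$ at $\rho_j$ is
$-\gam_{\pm,j}\phi_\pm(\rho_j,n)^2$, so the zeros are simple and
\be\label{bound}
\phi_\mp(\rho_j,\cdot)=-\gam_{\pm,j}W'(\rho_j)\phi_\pm(\rho_j,\cdot).
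\ee
Combining both signs gives $\gam_{+,j}\gam_{-,j}W'(\rho_j)^2=1$.

Suppose the zeros accumulate at a band edge $E$. Then the two solutions $\sqrt{p_\pm}\,\phi_\pm$ are
proportional at $E$, so both are nonzero at some site $n$. Thus $G(z,n,n)$ has infinitely many poles but no
zeros near $E$, which is impossible for a Herglotz function. Hence $N<\infty$ and $G(\cdot,n,m)\in\cN$.
At any boundary point we can choose $n\le m$ such that $1/(\phi_-(n)\phi_+(m))$ is bounded nearby.
This proves $1/W\in\cN$.
\end{proof}

\section{The Gel'fand-Levitan-Marchenko equation}
\label{secGLM}

In this section $S_\pm$ are any sets of the above form, with finitely many distinct
$\rho_j\in\R\setminus\Sigma$ and $\gam_{\pm,j}>0$, for which (i) and (ii) hold with some function $W$.

Guided by \eqref{scat} and \eqref{bound}, consider pairs $f=(f_+,f_-)$ of measurable functions on
$\Sigma\cup\{\rho_j\}$, real at the $\rho_j$, such that
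\be\label{pair}
f_\mp=\om_\pm W\big(\ol{f_\pm}+R_\pm f_\pm\big)\ \text{ on }\Sigma,\qquad
f_\mp(\rho_j)=-\gam_{\pm,j}W'(\rho_j)f_\pm(\rho_j).
\ee
The two choices of sign are equivalent. At $\rho_j$ this follows from (i). On $\Sigma$ the upper
sign and (ii) give
$\ol{f_-}+R_-f_-=-\om_+\ol W(1-|R_+|^2)f_+=f_+/(\om_-W)$, and the converse is symmetric.
So either component can be prescribed and determines the other. Define
\be\label{ip}
\spr{f}{h}=\frac1\pi\int_\Sigma\im\frac{f_+h_-}{W}\,d\lam-\sum_j\frac{f_+(\rho_j)h_-(\rho_j)}{W'(\rho_j)}.
\ee
Eliminating $h_-$ or $f_+$ by \eqref{pair} yields, for either sign,
\be\label{ip2}
\spr{f}{h}=\frac1\pi\int_\Sigma\re\big(f_\pm\ol{h_\pm}+R_\pm f_\pm h_\pm\big)|\om_\pm|\,d\lam
+\sum_j\gam_{\pm,j}f_\pm(\rho_j)h_\pm(\rho_j).
\ee
Since $|R_\pm|<1$, the integrand is pointwise symmetric and positive definite. Hence the pairs with
$\spr ff<\infty$ form a real inner product space $\cH$, on which multiplication by $\lam$ is bounded and symmetric.

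Let $u_m^\pm\in\cH$ be the pair whose $\pm$ component is $\phi_q^\pm(\cdot,m)$. The norms of these vectors stay bounded as
$m\to\pm\infty$, and $\lam$ acts on them by the matrix $H_q^\pm$. By (B3),
$\spr{u_n^\pm}{u_m^\pm}=\delta(n,m)+F^\pm(n,m)$, where
\[
F^\pm(n,m)=\frac1\pi\int_\Sigma\re\big(R_\pm\phi_q^\pm(n)\phi_q^\pm(m)\big)|\om_\pm|\,d\lam
+\sum_j\gam_{\pm,j}\phi_q^\pm(\rho_j,n)\phi_q^\pm(\rho_j,m)
\]
is the usual kernel of the Gel'fand-Levitan-Marchenko equation
\be\label{glm}
K_\pm(n,m)+\sum_{l=n}^{\pm\infty}K_\pm(n,l)F^\pm(l,m)=\frac{\delta(n,m)}{K_\pm(n,n)},\qquad \pm m\ge\pm n.
\ee
Solutions are always taken real and triangular, with summable rows and positive diagonal.

Let $\cV_n$ be the space of sums $\sum_{m\ge n}c_mu_m$ with real $c\in\ell^1$. By (B3) such a sum determines its
coefficients. The left side of \eqref{glm} equals $\spr{e_n^\pm}{u_m^\pm}$, where
\[
e_n^\pm=\sum_mK_\pm(n,m)u_m^\pm .
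\]
So \eqref{glm} says that $e_n$ is a unit vector in $\cV_n$ orthogonal to $\cV_{n+1}$.
As $\cV_{n+1}$ has codimension one in $\cV_n$, \emph{there is at most one solution}.

For estimates we use the symmetric matrix $\hat F^\pm$ given by
\[
\hat F^\pm(n,n)=K_\pm(n,n)^{-2}-1,\qquad \hat F^\pm(n,m)=-\frac{K_\pm(n,m)}{K_\pm(n,n)},\quad \pm m>\pm n.
\]
Division by $K_\pm(n,n)$ turns \eqref{glm} into
\be\label{glm2}
\hat F^\pm(n,m)=F^\pm(n,m)-\sum_{l=n\pm1}^{\pm\infty}\hat F^\pm(n,l)F^\pm(l,m),\qquad\pm m\ge\pm n.
\ee

\begin{lemma}\label{lemdir}
Let $S_\pm$ be the data of an admissible operator $H$ with envelope $s$. Then $K_\pm$ solves \eqref{glm},
and $F^\pm$ is dominated by $s$ at $\pm\infty$. In particular, each of the sets $S_+$, $S_-$ determines $H$.
\end{lemma}

\begin{proof}
By \eqref{scat} and \eqref{bound} we have $e_n=(\phi_+(n),\phi_-(n))$. Let $m\ge n$ and
\[
\Phi=\frac{\phi_q^+(m)\phi_-(n)}{W}=G(z,n,n)\frac{\phi_q^+(m)}{\phi_+(n)} .
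\]
On $\Sigma$ we have $|\Phi|\le C/\hat W\le C/|Y|$. Hence Lemma~\ref{lemres} and \eqref{jostinf} give
$\spr{u_m}{e_n}=\res_\infty\Phi=\delta(n,m)/K(n,n)$, which is \eqref{glm}.

Choose $n_0$ so large that, for $n\ge n_0$, the rows of $K-1$ are dominated by $s$ and have $\ell^1$ norm at most
$\frac12$. Let $M(j)<\infty$ be the supremum of $|F(n,m)|$ over $n,m\ge n_0$ with $n+m\ge j$.
By \eqref{glm} and the symmetry of $F$,
\be\label{sup}
M(j)\le Cs(j)+\tfrac12M(j),
\ee
so $F$ is dominated by $s$. Finally, $F$ determines $K$, and $K$ determines $H$ by \eqref{ab}.
\end{proof}

\begin{lemma}\label{leminv}
If $F^\pm$ is dominated by an envelope $s$ at $\pm\infty$, then \eqref{glm} has a solution, and $K_\pm-1$ and
$\hat F^\pm$ are dominated by $s$. Moreover, there are bounded sequences $a_\pm>0$, $b_\pm$ with
\be\label{rec}
\lam e_n^\pm=a_\pm(n-1)e_{n-1}^\pm+b_\pm(n)e_n^\pm+a_\pm(n)e_{n+1}^\pm .
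\ee
That is, the associated Jacobi operator $H_\pm$ satisfies $H_\pm K_\pm=K_\pm H_q^\pm$.
\end{lemma}

\begin{proof}
For large $n$ we have $\sum_{m\ge n}|F(l,m)|\le\frac12$ for all $l\ge n$. Then \eqref{glm2} is a contraction in
$\ell^1[n,\infty)$ whose fixed point has norm at most one. Inserting this bound into \eqref{glm2} gives
$\hat F(n,m)=O(s(n+m))$. This yields $e_n$ and the estimates for all large $n$.

Whenever $e_n$ and $e_{n+1}$ exist, put $b(n)=\spr{\lam e_n}{e_n}$, $a(n)=\spr{\lam e_n}{e_{n+1}}$, and
\[
x=\lam e_n-b(n)e_n-a(n)e_{n+1}\in\cV_{n-1}.
\]
The coefficient of $u_{n-1}$ in $x$ is $a_q(n-1)K(n,n)>0$. The vector $x$ is orthogonal to $e_n$ and $e_{n+1}$, and
also to $\cV_{n+2}$, because $\lam\cV_{n+2}\subset\cV_{n+1}$. Thus $x\perp\cV_n$, so $e_{n-1}=x/\|x\|$ exists and
$a(n-1)=\|x\|>0$. Downward induction finishes the proof.
\end{proof}

By Lemmas~\ref{lemS} and \ref{lemdir}, the data of every admissible operator satisfy the following.

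\begin{hypo}
The finitely many $\rho_j\in\R\setminus\Sigma$ are distinct, $\gam_{\pm,j}>0$, and there is a function $W$ for
which (i)--(iii) of Lemma~\ref{lemS} hold. Moreover, $F^\pm$ is dominated by an envelope $s$ at $\pm\infty$.
\end{hypo}

Let us compare this with \cite[H.4.3]{emtstep}.
\begin{itemize}
\item By \eqref{maxp}, the requirement $W,1/W\in\cN$ means that $T_\pm$ is recovered from $|R_\pm|$ and the
$\rho_j$ by the Poisson-Jensen formula, which is written there with theta functions.
\item The relations between $R_+$ and $R_-$, and between $\gam_{+,j}$ and $\gam_{-,j}$, are the consistency conditions.
(The rational factor in the residue is printed upside down there. We regard this misprint as repaired.)
\item Since $|T_\pm|^2=(1-|R_\pm|^2)P_\mp/P_\pm$, the limit in (iii) comprises the four band edge conditions.
\item Domination by an envelope is the pointwise estimate on the kernels, read for large $\pm n$, $\pm m$.
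\end{itemize}
Thus we have added only the boundedness of $\hat W$. We have omitted the condition
$T_\pm(\infty)K_+(0,0)K_-(0,0)=1$, which will not be needed, and the difference conditions
\be\label{old}
\sum_{n=0}^{\pm\infty}|n|\,\Delta^\pm F^\pm(n)<\infty,
\ee
to which we return in Theorem~\ref{thmmain}. Here
\[
\Delta^\pm Z(n)=|Z(n,n)-Z(n\pm1,n\pm1)|+|a_q^\pm(n)Z(n,n+1)-a_q^\pm(n-1)Z(n-1,n)|.
\]
The eigenvalue terms of $F^\pm$ decay exponentially and do not affect any of these estimates.

\section{Inverse scattering theory}
\label{secINV}

We first solve the inverse problem in the class of admissible operators.

\begin{theorem}\label{thmadm}
Two sets $S_\pm$ are the scattering data of an admissible operator if and only if they satisfy Hypothesis~H.
This operator is unique.
\end{theorem}

\begin{proof}
Only existence remains to be shown. Take $e_n^\pm$ from Lemma~\ref{leminv}, fix $n$, and write
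\[
e_n^+=(\phi_+,h_-),\qquad e_n^-=(h_+,\phi_-).
\]
The functions $\phi_\pm=\phi_\pm(\cdot,n)$ are given by \eqref{jost}. So they are holomorphic in $\Omega$ and satisfy
\eqref{jostinf}, (B4), and $\phi_\pm=O(|p_\pm|^{-1/2})$ on $\Sigma$.

\emph{Step 1. The functions $h_\mp$ extend to holomorphic functions in $\cN$, and}
\be\label{hinf}
\frac{\phi_\pm h_\mp}{W}\sim-\frac1z .
\ee
For $m\ge n$ consider
\[
\Gamma_m(z)=\frac1\pi\int_\Sigma\im\Big(\frac{\phi_q^+(m)h_-}{W}\Big)\frac{d\lam}{\lam-z}
-\sum_j\frac{\phi_q^+(\rho_j,m)h_-(\rho_j)}{W'(\rho_j)(\rho_j-z)} .
\]
This is the Cauchy transform of a real measure with total variation at most $\|u_m^+\|$ and total mass
$\spr{u_m^+}{e_n^+}=\delta(n,m)/K_+(n,n)$. Hence $m\mapsto\Gamma_m(z)$ is bounded and solves
$H_q^+\Gamma=z\Gamma$ at all sites $m>n$. Its Wronskian with the decaying solution therefore vanishes, and
\[
\Gamma_m(z)=\chi(z)\phi_q^+(z,m),\qquad m\ge n.
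\]
By (B1), near any point of $\Omega$ or of its boundary, $1/\phi_q^+(m)$ is bounded for $m=n$ or for $m=n+1$.
So $\chi\in\cN$, and its only possible poles in $\Omega$ are simple ones at the $\rho_j$, with residues
$h_-(\rho_j)/W'(\rho_j)$. On $\Sigma$, Fatou's theorem gives
\[
\im\big((\chi-h_-/W)\,\phi_q^+(m)\big)=0,\qquad m=n,n+1.
\]
By the Wronskian in (B3), the numbers $\phi_q^+(\lam,n)$ and $\phi_q^+(\lam,n+1)$ are linearly independent over $\R$.
Thus $\chi=h_-/W$ on $\Sigma$, and $W\chi$ is the required extension of $h_-$. Finally,
$\chi\phi_+\sim K_+(n,n)\Gamma_n\sim-1/z$. The same argument applies to $h_+$.

\emph{Step 2. We have $e_n^+=e_n^-$.} By \eqref{jostinf}, (B2), (i), and \eqref{hinf} there is a $t>0$ such that
\[
\Phi_1=\frac{\phi_+\phi_-}{W}\sim-\frac tz,\qquad \Phi_2=\frac{h_+h_-}{W}\sim-\frac1{tz}.
\]
On $\Sigma$ we have $|\Phi_1|\le C/\hat W\le C/|Y|$ and, by \eqref{pair},
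\begin{align*}
|Y^2\Phi_2|&=\hat W\prod_\pm|p_\pm|^{1/2}\,\big|\ol{\phi_\pm}+R_\pm\phi_\pm\big|\\
&\le C\hat W\Big(|p_+|^{1/2}\,\big|\ol{\phi_+}-\eps_+\phi_+\big|+|R_++\eps_+|\Big).
\end{align*}
By (iii) and (B4) this is bounded and tends to zero at the band edges. So Lemma~\ref{lemres} applies to both
functions, and \eqref{ip} gives
\[
t=\spr{e_n^+}{e_n^-}=\spr{e_n^-}{e_n^+}=1/t .
\]
Hence $t=1$, and unit vectors with scalar product one are equal.

\emph{Step 3. Conclusion.} By \eqref{rec} we now have $H_+=H_-=:H$. This operator is admissible, and its solutions
$(\phi_+(n),\phi_-(n))=e_n^\pm$ satisfy \eqref{pair} for every $n$. Taking the Wronskian of \eqref{pair} with $\phi_+$ shows
$W(\phi_-,\phi_+)=W$ on $\Sigma$, and hence in $\Omega$. So the eigenvalues of $H$ outside $\Sigma$ are the $\rho_j$. Comparing
\eqref{pair} with \eqref{scat} and \eqref{bound} shows that its reflection coefficients are $R_\pm$ and its norming
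constants are $\gam_{\pm,j}$.
\end{proof}

Our main result follows by reading off the decay of the coefficients. The case $r=1$ is the corrected form of
\cite[Theorem~5.2]{emtstep}.

\begin{theorem}\label{thmmain}
Let $r\ge1$. Two sets $S_\pm$ are the scattering data of a Jacobi operator satisfying \eqref{moment} if and only if
Hypothesis~H holds with $\sum_jj^{r-1}s(j)<\infty$ and the solutions of \eqref{glm2} satisfy
\be\label{new}
\sum_{n=0}^{\pm\infty}|n|^r\,\Delta^\pm\hat F^\pm(n)<\infty .
\ee
The operator is determined by either of the two sets.

If $\sum_jj^{r+1}s(j)^2<\infty$, which is automatic for $r\ge2$, then $\hat F^\pm$ can be replaced by $F^\pm$ in
\eqref{new}.
\end{theorem}

\begin{proof}
For an admissible operator, \eqref{ab} reads
\begin{align*}
\frac{a(n)^2}{a_q(n)^2}&=\frac{1+\hat F(n,n)}{1+\hat F(n+1,n+1)},\\
b(n)-b_q(n)&=a_q(n-1)\hat F(n-1,n)-a_q(n)\hat F(n,n+1).
\end{align*}
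Since $\hat F(n,n)\to0$, conditions \eqref{moment} and \eqref{new} are equivalent. So the first part follows from
Theorem~\ref{thmadm} together with Lemmas~\ref{lemK} and \ref{lemdir}. Next, \eqref{glm2} gives
\be\label{quad}
|\hat F(n,m)-F(n,m)|\le C\eta(n),\qquad \eta(n)=\sum_{j>2n}s(j)^2,
\ee
for large $n$ and $m\ge n$, and $\sum_nn^r\eta(n)\le\sum_jj^{r+1}s(j)^2$. If $r\ge2$, then $j^2s(j)$ is bounded by
monotonicity, so the last sum is at most $C\sum_jj^{r-1}s(j)$.
\end{proof}

In particular, the original conditions \eqref{old} are the right ones for $r=1$ whenever $\sum j^2s(j)^2<\infty$.
This covers the data of all operators with a finite moment of order $3/2$. In general \eqref{new} is nonlinear in
$F^\pm$. It expresses the decay of each of the operators $H_\pm$ at its own end, and it cannot be
replaced by \eqref{old}, as we show next.

\section{Counterexamples}
\label{secEX}

Let $H_q^+=H_q^-=H_q$ with $a_q(n)=1$ and $b_q(n)=(-1)^n$. Then
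\[
Y^2=(z^2-1)(z^2-5),\qquad d_\pm=1,\qquad p_\pm=z+1,\qquad \om_\pm=\om=(z+1)/Y.
\]

\begin{theorem}
For this background the following statements hold.
\begin{itemize}
\item[(a)] There are sets satisfying \cite[H.4.3]{emtstep} for which $\hat W$ is unbounded.
They do not belong to an operator with finite first moment.
\item[(b)] There is an operator with finite first moment which violates \eqref{old}.
\item[(c)] There are sets satisfying both \cite[H.4.3]{emtstep} and Hypothesis~H which do not belong to an operator
with finite first moment.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Put $W=1/\om+1/(z-1)$. Since $-W$ is an algebraic Herglotz function, $W$ has finitely many zeros
$\rho_j$ in $\Omega$, all of them real with $W'(\rho_j)<0$. Set
\[
R_\pm=\frac1{\om W}-1=-\frac1{(z-1)W},\qquad \gam_{\pm,j}=-\frac1{W'(\rho_j)}.
\]
Then (i) holds, and so does (ii) because $\om$ is imaginary on $\Sigma$. The limits in (iii) hold since
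$|R_\pm+1|\hat W=|Y|$, and since $\hat W\to0$ at $-1$. Lemma~\ref{lemres} gives
\[
F^\pm(n,m)=\res_\infty\big(\om R_\pm\phi_q^\pm(n)\phi_q^\pm(m)\big)=0,\qquad \pm(n+m)\ge0.
\]
So all conditions on the kernels hold, and $K_\pm(0,0)=1=T_\pm(\infty)$. But $\hat W$ is unbounded at $1$,
which Lemmas~\ref{lemK} and \ref{lemS} exclude for a finite first moment.

For (b) and (c) we use one matrix $X$. Let $m>n$ with $m$ even. Downward induction on $n$, using
$Q_{n-1,m}=(z-b_q(n))Q_{nm}-Q_{n+1,m}$, shows that for $|l-m|<m-n$
\[
Q_{nm}(H_q)(l,m)=\xi(n,l)=\begin{cases}1,& l-n\text{ odd},\\
2,& n\text{ even and } l-n\equiv2\pmod 4,\\ 0,&\text{otherwise}.\end{cases}
\]
Let $\beta(m)=m^{-9/4}$ for even $m>0$ and $\beta(m)=0$ otherwise. Put $s(j)=\sum_{2m\ge j}\beta(m)$. Then $s(j)$ and
$\eta(n)$ are asymptotic to positive multiples of $j^{-5/4}$ and $n^{-3/2}$, respectively.
Let $X$ be the strictly upper triangular matrix with rows $\sum_{m>n}\beta(m)Q_{nm}(H_q)\delta_m$. Then
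\[
X(n,l)=\xi(n,l)\,s(n+l+1)\quad (l>n),\qquad H_qX-XH_q=\operatorname{diag}\beta .
\]

Consider an admissible operator with envelope $s$. By \eqref{glm2}, its kernels $F=F^+$ and $\hat F=\hat F^+$ differ by
$o(s(n+l))$ as $n\to\infty$, uniformly in $l>n$. Suppose that one of them, and hence both, equal
$X(n,l)+o(s(n+l))$ in this range. The periodic sequence $\xi(n,\cdot)^2$ has mean $1+(-1)^n/2$, so \eqref{glm2} with
$m=n$ gives
\be\label{osc}
F(n,n)-\hat F(n,n)=\Big(1+\frac{(-1)^n}2+o(1)\Big)\eta(n).
\ee
As $\sum n\,\eta(n)=\infty$, conditions \eqref{old} and \eqref{new} with $r=1$ cannot both hold for such an operator.

(b) Take $H=H_q+\operatorname{diag}\beta$, which has a finite first moment and so satisfies \eqref{new}.
By \eqref{volt} and \eqref{contr}, $\hat F(n,l)=X(n,l)+o(s(n+l))$ for $l>n$. Hence \eqref{old} fails.

(c) The symmetric matrix $F_0=X+X^T$ is dominated by $s$ and commutes with $H_q$. So $H_q$ is symmetric with respect to
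the form $1+F_0$, and this form is positive on $\ell^1[n_0,\infty)$ for large $n_0>0$. Nothing else is used in the proof of
Lemma~\ref{leminv} to construct the rows $n\ge n_0$ of $K_+$ and the recursion \eqref{rec} for $n>n_0$. Complete the
resulting coefficients to an operator $H$ by taking those of $H_q$ at the remaining sites. Set
$K_-(n,\cdot)=\delta_n$ for $n\le0$, and obtain the remaining rows of $K_\pm$ recursively. Then $H$ is admissible.

By Lemma~\ref{lemdir}, $K_+$ solves \eqref{glm} with the kernel $F^+$ of $H$. For $n\ge n_0$ it also does so with $F_0$.
The argument for \eqref{sup}, applied to $F^+-F_0$, shows $F^+(n,m)=F_0(n,m)$ for large $n$, $m$. Likewise $F^-(n,m)=0$ for
$n,m\le0$. Since $\Delta^+F_0=\beta$, condition \eqref{old} holds. The identity $T_\pm(\infty)K_+(0,0)K_-(0,0)=1$ holds by
the proof of Lemma~\ref{lemS}. Thus the data of $H$ satisfy both hypotheses. By \eqref{osc} they violate
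\eqref{new} with $r=1$, and Theorem~\ref{thmmain} finishes the proof.
\end{proof}

\end{document}
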